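# The Aubry set of a generic weakly coupled system of Hamilton–Jacobi equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study weakly coupled systems of $m$ Tonelli Hamilton–Jacobi equations on $\mathbb T^N$, with $m>N$. For an open and dense set of $C^2$ potentials, the critical solution is unique up to constants, solutions of the Cauchy problem converge to it exponentially fast, all Mather measures are absolutely continuous, and the Aubry set has nonempty interior. For a residual set of potentials, the Aubry set is the closure of its interior and is the support of the unique Mather measure. On the circle the same holds in every $C^k$ topology, $2\le k\le\infty$.

## Introduction

This paper concerns the weakly coupled system

$$H_i(x,Du_i)+(Bu)_i=V_i(x)+c\qquad\text{in }\mathbb T^N,\quad i=1,\dots,m,\tag{1}$$

and its evolutionary version

$$\partial_tw_i+H_i(x,Dw_i)+(Bw)_i=V_i(x).\tag{2}$$

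Here $m\ge2$. The $H_i$ are smooth Tonelli Hamiltonians, that is, superlinear in $p$ with $D_p^2H_i>0$. The potential $V=(V_1,\dots,V_m)$ is of class $C^2$. The matrix $B=(b_{ij})$ is constant and irreducible, with $b_{ij}\le0$ for $i\ne j$ and zero row sums. System (1) has viscosity solutions for exactly one constant $c=c(V)$, and these solutions are called *critical*.

Davini and Zavidovique [DZ] attached to (1) an Aubry set $\mathcal A$, made of the points at which no critical subsolution is strict, and proved that it is a uniqueness set. They computed it when the potentials of an Eikonal model share a minimum point, and asked what it becomes otherwise [DZ, Remark 6.1]. Later work described $\mathcal A$ and the semigroup through randomly switching curves [MSTY, ISZ, DSZ] and introduced Mather measures for systems [DZ2, Te]. Convergence of $w+ct$ as $t\to\infty$ was proved in [CLLN, MT, Ng, CGMT]. These works leave open how large $\mathcal A$ typically is and how fast the convergence is.

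For one equation, the expected answer is Mañé's conjecture [Ma]: the generic Aubry set is a hyperbolic equilibrium or periodic orbit. For the $C^2$ topology on surfaces see [CFR, Co]. Convergence is exponential for a hyperbolic equilibrium [IS], while the sharp rate is $1/t$ for a hyperbolic periodic orbit [CZ].

We solve the corresponding problem for systems with $m>N$, in the $C^2$ topology and in every dimension. The answer is the opposite of the scalar one. Theorem 5.1 states that, for any fixed $H_i$ and $B$, there is an open dense set of potentials for which:

- the critical solution $u$ is unique up to an additive constant;
- every Lipschitz solution of (2) satisfies $\|w(t)+ct\mathbb 1-u-k\mathbb 1\|_\infty\le Ce^{-\gamma t}$ for some $k\in\mathbb R$;
- every Mather measure has a density;
- $\mathcal A$ has nonempty interior.

Generically, $\mathcal A$ is moreover the closure of its interior. For $N=1$ all this holds in $C^k$, $2\le k\le\infty$. When $N\ge2$, we do not settle the case $m\le N$ or the finer topologies; there we obtain only the weaker conclusions of Proposition 4.1.

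The proof has two parts. We first show that the conclusions hold when the Mather measure is unique and the $m$ optimal velocities affinely span $\mathbb R^N$ at one point of its support. For *smooth* randomly switched vector fields, mixing under conditions of this kind is known [BH, BLMZ]. Our fields are discontinuous and depend on the solution, so that theory does not apply. We combine the adjoint method of Evans [Ev], a Loomis–Whitney inequality, Moser iteration, and the Hairer–Mattingly proof of Harris' theorem [HM]. We then show that the spanning condition is dense. A rapidly oscillating potential changes one velocity, and a sharp energy balance shows that the others cannot follow it.

Section 1 contains preliminary material, and Section 2 treats Mather measures. Exponential convergence is proved in Section 3 and the perturbation results in Section 4. The main theorem is in Section 5, and examples are in Section 6. The Loomis–Whitney inequality is proved in the Appendix.

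## 1. Preliminaries

### 1.1. Notations

We write $\mathbb 1=(1,\dots,1)$ and $\langle f,\rho\rangle=\sum_i\int f_i\,d\rho_i$. We write $i\to j$ if $b_{ij}<0$. By irreducibility, any two indices are joined by a chain of arrows. Hence $b_{ii}>0$, the eigenvalue $0$ of $B$ is simple, the other eigenvalues have positive real part, and $B^T\pi=0$ for a unique probability vector $\pi$, which is positive. Set

$$L_i(x,v)=\sup_p\{-p\cdot v-H_i(x,p)\},\qquad \mathsf v_i=-D_pH_i,\qquad g_i(x,v,p)=L_i(x,v)+p\cdot v+H_i(x,p).$$

On bounded sets, $g_i$ is comparable to $|v-\mathsf v_i(x,p)|^2$.

Semiconcavity is meant with linear modulus. Unless stated otherwise, $C$ depends only on the $H_i$, on $B$, and on bounds for $\|V\|_{C^2}$, for the velocities, and for the Lipschitz and semiconcavity constants involved. We use repeatedly the following fact: if equi-semiconcave functions $w_n$ converge uniformly to $w$, $x_n\to y$, and $w$ is differentiable at $y$, then $D^+w_n(x_n)\to\{Dw(y)\}$.

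### 1.2. Weakly coupled systems

We take the following from [DZ, Sections 1–3].

- Critical solutions exist. For bounded $V$ they are equi-Lipschitz, and equi-bounded modulo $\mathbb R\mathbb 1$.
- System (2) obeys the comparison principle. Lipschitz data give solutions that are Lipschitz on $[0,\infty)\times\mathbb T^N$, with uniform bounds.
- A point lies outside $\mathcal A$ if and only if some critical subsolution is strict near it.

We often normalize $c(V)=0$ by adding a constant to $V$. Then Lipschitz solutions of (2) are bounded.

**Lemma 1.1.** *A Lipschitz solution of (2) is semiconcave in $x$ for $t\ge1$, with a constant depending only on $\|Dw\|_\infty$ and $\|V\|_{C^2}$. If $w(0)$ is semiconcave, then $w(t)$ is uniformly semiconcave for $t\geq0$.*

**Proof.** Let $\phi$ be affine with $|\phi|,|\phi'|\le1$ on a unit time interval. Set $\tilde w=\frac12[w(t,x+\phi h)+w(t,x-\phi h)]$, and let $p_\pm$ be the two gradients. Then

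$$\tfrac12\textstyle\sum_\pm H_i(x\pm\phi h,p_\pm)\ge H_i\big(x,\tfrac{p_++p_-}2\big)+|p_+-p_-|^2/C-C|h|^2.$$

The quadratic term absorbs the term $\frac12\phi'h\cdot(p_+-p_-)$ in $\partial_t\tilde w$. So $\tilde w$ is a subsolution up to an error $C|h|^2$. Compare it with $w$, with $\phi$ going from $0$ to $1$, or with $\phi\equiv1$. ∎

### 1.3. Mollification

Fix a smooth even probability kernel supported in $\overline{B_4}$ and positive in $B_4$. Let $w^s$ be the mollification of $w$ in $x$ at scale $s\le1$. For $w$ semiconcave and $H$ one of the $H_i$, put

$$\omega^s(x)=\sup\{|p-Dw^s(x)|:p\in D^+w(z),\ |z-x|\le s\},\qquad\Omega^s=s+\omega^{4s},$$

$$J^s=\big(H(\cdot,Dw)\big)^s-H(\cdot,Dw^s),\qquad\psi^s=C_*-\Delta w^s,$$

where $C_*$ exceeds by $1$ an upper bound for $\Delta w$.

**Lemma 1.2.** *The following estimates hold.*

1. $(\omega^s)^2/C-Cs^2\le J^s\le C(\Omega^s)^2$.
2. $s|D^2w^s|+s^2|D^3w^s|\le C\Omega^s$ *and* $s|DJ^s|\le C(\Omega^s)^2$.
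3. $s^2\,\big|\Delta(H(\cdot,Dw))^s-D_pH(\cdot,Dw^s)\cdot D\Delta w^s\big|\le C(\Omega^s)^2$.
4. $1\le\psi^s\le C/s$, $\ \omega^s\le Cs\,\psi^{4s}$, *and* $\|Dw-Dw^s\|_{L^1}\le Cs$.

**Proof.** Let $P=Dw^s(x)$. For $|z-x|\le4s$,

$$H(z,Dw(z))=H(x,P)+D_xH(x,P)\cdot(z-x)+D_pH(x,P)\cdot(Dw(z)-P)+R(z),$$

where $|Dw(z)-P|^2/C-Cs^2\le R\le C(\Omega^s)^2$. Integrating against the kernel and its derivatives gives (2), (3) and the upper bound in (1).

By the interior gradient estimate for concave functions, the supremum of $|Dw-P'|$ on a ball of radius $r$ is at most $Cr$ plus $C$ times its mean on the triple ball, for any vector $P'$. This gives the lower bound in (1). Together with Poincaré's inequality and the inequality of measures $|D^2w|\le C(C_*-\Delta w)$, it also gives (4). ∎

## 2. Mather measures

### 2.1. Closed measures and the adjoint system

A family $\nu=(\nu_i)$ of compactly supported nonnegative measures on $\mathbb T^N\times\mathbb R^N$, of total mass one, is *closed* if

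$$\sum_i\int\big(v\cdot D\varphi_i-(B\varphi)_i\big)\,d\nu_i=0\qquad\text{for all }\varphi\in C^1(\mathbb T^N;\mathbb R^m).$$

Then $\nu_i$ has mass $\pi_i$. The *energy* of $\nu$ is

$$\mathcal E_V(\nu)=\sum_i\int(L_i+V_i)\,d\nu_i+c(V).$$

Let $u$ be a critical solution. Mollifying (1) and testing with $u^s$ gives

$$\mathcal E_V(\nu)=\sum_i\int\big(g_i(x,v,Du_i^s)+J_i^s+V_i-V_i^s\big)d\nu_i\ \ge\ \sum_i\int\Big(g_i(x,v,Du^s_i)+\frac{(\omega_i^s)^2}{C}\Big)d\nu_i-Cs^2.\tag{2.1}$$

Thus $\mathcal E_V\ge0$. With $q=v-\mathsf v_i(x,Du_i^s)$, we also obtain an estimate of Evans–Gomes type [EG]:

$$\sum_i\int\big(|q|^2+(\Omega_i^s)^2\big)\,d\nu_i\le C\big(s^2+\mathcal E_V(\nu)\big).\tag{2.2}$$

A *Mather measure* is a closed measure $\mu$ of zero energy. By (2.1), $u_i$ is differentiable $\mu_i$-a.e., and $v=\mathsf v_i(x,Du_i)$ holds $\mu_i$-a.e. We therefore identify $\mu$ with its projection to $\mathbb T^N$.

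Now let $c(V)=0$, and let $w$ be a Lipschitz and semiconcave solution of (2) for $t_1-T\le t\le t_1$. Its *adjoint system* is

$$\partial_\tau\rho_i+\operatorname{div}(\beta_i\rho_i)+(B^T\rho)_i=0,\qquad\beta_i=\mathsf v_i\big(x,Dw_i^s(t_1-\tau,x)\big).\tag{2.3}$$

We use positive Lipschitz data, a class that (2.3) preserves. Write $|\rho|=\sum_i\int\rho_i$ and $\|\rho\|=\max_i\sup\rho_i$. Semiconcavity gives $\operatorname{div}\beta_i\ge-C$. Hence, with $C_1$ independent of $s$,

$$|\rho(\tau)|=|\rho(0)|,\qquad\|\rho(\tau)\|\le e^{C_1\tau}\|\rho(0)\|.$$

For every Lipschitz solution $\tilde w$ of (2),

$$\frac d{d\tau}\langle\tilde w(t_1-\tau),\rho(\tau)\rangle=\sum_i\int\big(g_i(x,\beta_i,D\tilde w_i)-L_i(x,\beta_i)-V_i\big)\rho_i\,dx.$$

The term $g_i$ is nonnegative. For $\tilde w=w$ its integral is $O(s)$ by Lemma 1.2(4), where $O(s)$ depends on $T$ and $\|\rho(0)\|$. This has two consequences. First,

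$$\langle(\tilde w-w)(t_1),\rho(0)\rangle\le\langle(\tilde w-w)(t_1-\tau),\rho(\tau)\rangle+O(s).\tag{2.4}$$

Second, suppose $|\rho(0)|=1$ and $w$ stays bounded. Then the *occupation measures* $\frac1T\int_0^T(\mathrm{id},\beta_i)_\#\rho_i\,d\tau$ accumulate only at Mather measures, as $T\to\infty$ and $s\to0$ fast enough.

In particular, Mather measures exist. So $-c(V)$ is a minimum of affine functions of $V$, and Mather measures are supergradients of this concave function. Limits of Mather measures, along potentials that converge uniformly, are Mather measures.

### 2.2. Rigidity of Mather measures

**Proposition 2.1.** *The components of a Mather measure $\mu$ are mutually absolutely continuous. For every $\varepsilon>0$ there is $\delta>0$, uniform on $C^2$-bounded sets of potentials, such that $\mu_j(E)<\delta$ implies $\mu_i(E)<\varepsilon$ for all $i,j$.*

**Proof.** Let $G_s$ be the periodization at scale $s$ of the probability density proportional to $e^{-\sqrt{1+|x|^2}}$. Set $\rho_i=G_s*\mu_i$, so that $|D\log\rho_i|\le1/s$. Testing with $\varphi_i=G_s*\log\rho_i$ gives

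$$\sum_{i\to j}|b_{ij}|\int\rho_i\log\frac{\rho_i}{\rho_j}\,dx=\sum_i\iint v\cdot D\log\rho_i(x+h)\,G_s(h)\,dh\,d\mu_i.$$

Let $\tilde v_i=\mathsf v_i(\cdot,Du_i^s)$. By (2.2) at scale $|h|+4s$, we have $\int|v-\tilde v_i(x+h)|\,d\mu_i\le C(s+|h|)$. So the right-hand side is at most

$$C+\sum_i\int\tilde v_i\cdot D\rho_i=C-\sum_i\int\rho_i\operatorname{div}\tilde v_i\le C'.$$

Since $a\log(a/b)\ge-b$, we obtain $\int\rho_i\log_+(\rho_i/\rho_j)\le C$ whenever $i\to j$. This functional is convex and lower semicontinuous, so the bound passes to the limit $s\to0$. Hence $\mu_i(E)\le K\mu_j(E)+C/\log K$ for every $K>1$. Irreducibility concludes the proof. ∎

All the $\mu_i$ thus have the same support $\mathcal M_\mu$. A point $y\in\mathcal M_\mu$ is *regular* if every $u_i$ is differentiable at $y$. Regular points have full measure, so they are dense in $\mathcal M_\mu$. The *velocities* at such a point are $v_i(y)=\mathsf v_i(y,Du_i(y))$. Its *rank* is the dimension of the span of the vectors $(1,v_i(y))\in\mathbb R^{N+1}$.

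We have $\mathcal M_\mu\subset\mathcal A$. Indeed, testing with a mollified subsolution that is strict in an open set $U$ gives $\mu_i(U)=0$ for all $i$.

In the next two lemmas, $\nu$ is closed and $\mathcal E=\mathcal E_V(\nu)$.

**Lemma 2.2.** *Let $S(x,p)$ be smooth, and evaluate $S$, $H_1$ and their derivatives at $(x,Du_1^s(x))$. Then*

$$\int\Big[v\cdot D_xS+D_pS\cdot\big(D_xH_1-DV_1+(BDu^s)_1\big)\Big]d\nu_1-\sum_jb_{j1}\int S\,d\nu_j=O\Big(\|D_pS\|_\infty\Big(s+\frac{\mathcal E}s\Big)\Big).$$

*The same holds for the other indices. Consequently, if $\mu$ is a Mather measure for both $V$ and $V+W$, then $DW=0$ on $\mathcal M_\mu$.*

**Proof.** Test with the function whose first component is $S(x,Du_1^s)$ and whose other components vanish. Differentiating the mollified equation and using Lemma 1.2(2) gives

$$D^2u_1^s\,v=D_xH_1-DV_1+(BDu^s)_1+O\big((\Omega_1^s)^2/s+|q|\Omega_1^s/s\big).$$

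The estimate follows from (2.2).

For the last assertion, the gradients of the two critical solutions agree $\mu$-a.e. Take $S=\zeta(x)\cdot p$, let $s\to0$, and subtract the two identities. This gives $\int\zeta\cdot DW_1\,d\mu_1=0$ for all $\zeta$, and likewise for the other indices. ∎

Estimate (2.2) controls $u_i$ only against $\nu_i$. We also need to control it against the neighbouring components.

**Lemma 2.3.** *If $0<a<1$, and $i\to j$ or $i=j$, then*

$$\int\omega_j^s\,d\nu_i\le C_a\,s^a\,(1+\mathcal E/s^2).$$

**Proof.** The case $i=j$ follows from (2.2). Write $\psi_i=\psi_i^s$, with a common constant $C_*$. Take the Laplacian of the mollified system and use Lemma 1.2 and (2.2). This gives

$$v\cdot D\psi_i=(B\psi)_i+R_i,\qquad\int(|R_i|+\psi_i)\,d\nu_i\le C(1+\mathcal E/s^2).$$

Testing with $\varphi_i=\psi_i^a$ yields

$$\sum_{i\to j}|b_{ij}|\int\big[a\psi_i^{a-1}(\psi_j-\psi_i)+\psi_i^a-\psi_j^a\big]d\nu_i=\sum_i\int a\psi_i^{a-1}R_i\,d\nu_i.$$

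By Young's inequality, the bracket is at least $\frac a2\psi_i^{a-1}\psi_j-C_a\psi_i^a$. Since $1\le\psi_i\le C/s$, we get $\int\psi_j\,d\nu_i\le C_as^{a-1}(1+\mathcal E/s^2)$. Use this at scale $4s$, together with Lemma 1.2(4). ∎

### 2.3. Qualitative consequences

Results like the next one are known [MT, Ng, CGMT, Te]. We include a proof that covers every irreducible $B$.

**Proposition 2.4.** *Let $c(V)=0$. Every Lipschitz solution $w$ of (2) converges uniformly to a critical solution. For every Mather measure $\mu$, the quantity $\langle w(t),\mu\rangle$ is nonincreasing while $w$ is semiconcave. If the Mather measure is unique, then the critical solution is unique modulo $\mathbb R\mathbb 1$.*

**Proof.** As in (2.1),

$$\frac d{dt}\langle w^s,\mu\rangle=-\sum_i\int\big(g_i(x,v,Dw_i^s)+J_i^s+V_i-V_i^s\big)\,d\mu_i.$$

Letting $s\to0$ gives the monotonicity.

Let $\bar w$ be a limit of time translates of $w$, defined for all $t\in\mathbb R$. Then $\langle\bar w(t),\mu\rangle$ is constant. By Lemma 1.2(1), as $s\to0$ we have $D\bar w_i^s\to Du_i$ and $J_i^s\to0$ in $L^1_{\rm loc}(dt\,d\mu_i)$. Hence $\partial_t(\bar w-u)=-B(\bar w-u)$ on $\mathcal M_\mu$. Bounded entire solutions of this ODE are constant. So, for every $h\in\mathbb R$, the function $\bar w(\cdot+h)-\bar w$ vanishes on the support of every Mather measure.

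Apply (2.4) to this difference and average over $\tau\in[0,T]$. Letting $T\to\infty$ shows that the difference is nonpositive everywhere. Thus $\bar w$ is stationary, and convergence follows by comparison.

Finally, if $\mu$ is unique and $u,\tilde u$ are critical solutions, the same averaging gives $\tilde u_i-u_i\le\langle\tilde u-u,\mu\rangle$. Exchanging $u$ and $\tilde u$ gives equality. ∎

**Lemma 2.5.** *If the velocities at a regular point $y$ span $\mathbb R^N$, then $y$ lies in the closure of the interior of $\mathcal M_\mu$.*

**Proof.** Say that $a_i=v_i(y)$, $i\le N$, form a basis. Given $\eta>0$, near $y$ we have $|v-a_i|\le\eta$ on the support of $\mu_i$. Let $x\in\mathcal M_\mu$ be near $y$. Let $\Phi\geq0$ be smooth and nonincreasing, equal to $1$ on $(-\infty,\delta/2]$ and to $0$ on $[\delta,\infty)$.

For $\varphi\ge0$, closedness gives $\int v\cdot D\varphi\,d\mu_i\le b_{ii}\int\varphi\,d\mu_i$. Therefore

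$$t\mapsto e^{b_{ii}t}\int\Phi(|z-x-ta_i|-\eta t)\,d\mu_i(z)$$

is nondecreasing for small $t$. Letting $\delta\to0$, we find a point of $\mathcal M_\mu$ within distance $\eta t$ of $x+ta_i$.

Use coordinates in the basis $(a_i)$, and suppose $z-x\in[d/2,d]^N$ with $d$ small. Move in each direction $a_i$ for the time $z_i-x_i-d/4$. If $\eta$ is small, we reach a point $x'\in\mathcal M_\mu$ with $z-x'\in[d/6,d/3]^N$. Iterating gives $z\in\mathcal M_\mu$. Thus $y+[d/2,d]^N\subset\mathcal M_\mu$ for all small $d$. ∎

## 3. Exponential convergence

We call $V$ *nondegenerate* if it has a unique Mather measure and this measure has a regular point of rank $N+1$.

**Theorem 3.1.** *Let $V$ be nondegenerate. There are $\gamma,\kappa>0$ such that the following holds for all $V'$ in a $C^2$-neighbourhood of $V$.*

1. *The critical solution $u'$ is unique modulo $\mathbb R\mathbb 1$.*
2. *For every Lipschitz solution $w$ of (2) with potential $V'$ there are $k\in\mathbb R$ and $C>0$ such that*
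$$\|w(t)+c(V')t\mathbb 1-u'-k\mathbb 1\|_\infty\le Ce^{-\gamma t}\qquad\text{for all }t\ge0.$$
3. *Every Mather measure has a density in $L^{1+\kappa}$.*
4. *The Aubry set has nonempty interior.*

Normalize all critical values to $0$. Let $u$, $\mu$ and $y$ be the critical solution, the Mather measure and the regular point of $V$. Put $n=N+1$ and $a_i=v_i(y)$. Relabel so that $(1,a_1),\dots,(1,a_n)$ is a basis.

Fix a large constant $C_0$. We call $w$ *admissible* if:

- it solves (2) for a potential $V'$ with $\|V'-V\|_{C^2}\le\delta$;
- it is $C_0$-Lipschitz and $C_0$-semiconcave in $x$;
- $\|w(t)-u\|_\infty\le\delta$.

By Proposition 2.4 and compactness, all critical solutions for $V'$ are close to $u$, modulo constants, when $V'$ is close to $V$.

### 3.1. Local estimates

Use the space-time coordinates $z\mapsto(\tau_0,y)+r\sum_{i\le n}z_i(1,a_i)$, and set $Q_R=(-R,R)^n$. Given $\eta>0$, take $r$, $\delta$ and $s$ small. On $Q_6$, the adjoint system of an admissible $w$ then becomes

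$$\operatorname{div}(Y_i\rho_i)=-r(B^T\rho)_i,\qquad|Y_i|\le C,\qquad\operatorname{div}Y_i\ge-Cr,\qquad|Y_i-e_i|\le\eta\ \ (i\le n).\tag{3.1}$$

Here $e_1,\dots,e_n$ is the standard basis, and $C$ is independent of $r$ and $\eta$.

Let $\Phi$ be concave and nondecreasing, with $\Phi(0)=0$. The chain rule gives

$$\operatorname{div}\big(Y_i\Phi(\rho_i)\big)\ge-Cr\,\Phi(\rho_i)+r\,\Phi'(\rho_i)\sum_{j\to i}|b_{ji}|\rho_j.\tag{3.2}$$

For a cutoff $\chi\ge0$, the function $\operatorname{div}(\chi Y_i\Phi(\rho_i))$ has integral zero. Hence

$$\big\|\operatorname{div}\big(\chi Y_i\Phi(\rho_i)\big)\big\|_{L^1}+r\sum_{j\to i}\int\chi\,\Phi'(\rho_i)\rho_j\le C\|\chi\|_{C^1}\int_{\operatorname{supp}\chi}\Phi(\rho_i).\tag{3.3}$$

The following inequality is proved in the Appendix.

**Lemma 3.2.** *There are $\ell>1$, $\eta_0>0$ and $C$, depending only on $n$, with the following property. Let $\sigma_i\ge0$ be Lipschitz and supported in $Q_6$, and let $Y_i$ be Lipschitz with $|Y_i-e_i|\le\eta_0$, for $i\le n$. Then*

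$$\int\min_{i\le n}\sigma_i^\ell\le C\Big(\sum_{i\le n}\|\sigma_i\|_{L^1}+\|\operatorname{div}(Y_i\sigma_i)\|_{L^1}\Big)^\ell.$$

In the next two lemmas, $\rho$ solves (3.1) with $\eta\le\eta_0$, and

$$0<\rho_i\le M,\qquad\sum_i\int_{Q_1}\rho_i\ge c_1,\qquad\sum_i\int_{Q_6}\rho_i\le1/c_1.\tag{3.4}$$

**Lemma 3.3.** *Suppose $\eta$ and $r$ are small, independently of $M$ and $c_1$. Then $\rho_1\ge c_2$ on at least $99\%$ of $Q^+=(3,4)^n$, where $c_2=c_2(M,c_1,r)>0$.*

**Proof.** Divide $\rho$ by $M$, so that $\rho_i\le1$. Let $a>0$ be small. For $j\to i$, (3.3) with $\Phi(t)=t^a$ gives $\int_{Q_5}\rho_j\rho_i^{a-1}\le C/(ar)$. Distinguishing whether or not $\rho_j\le a^{-3}\rho_i$, we have

$$(\rho_j^a-\rho_i^a)_+\le a^{-3a}-1+a^{3(1-a)}\rho_j\rho_i^{a-1}.$$

By irreducibility, for all $i,j$ and uniformly in $\rho$,

$$\|\rho_i^a-\rho_j^a\|_{L^1(Q_5)}\to0\qquad\text{as }a\to0.\tag{3.5}$$

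Set $I_k=\sum_i\int_{Q_{1+2^{-k}}}\rho_i^{a\ell^k}$. Apply Lemma 3.2 to cutoffs of $\rho_i^{a\ell^k}$, and use (3.3) and (3.5). For each fixed $k$, this gives

$$I_{k+1}\le C2^{k\ell}I_k^\ell+o(1)\qquad\text{as }a\to0,$$

with $C$ independent of $r$, $M$ and $c_1$. Without the error term, this recursion tends to zero whenever it starts below a certain $c_0>0$. But $I_k\ge c_1/M$ as long as $a\ell^k\le1$. Hence $I_0>c_0$ for all sufficiently small $a$.

For such $a$, the function $G=\rho_1^a$ satisfies $0\le G\le1$ and $\int_{Q_2}G\ge c_0/(2m)$. By (3.2), for $i\le n$,

$$\partial_iG\ge-Cr+\operatorname{div}R_i,\qquad R_i=e_iG-Y_i\rho_i^a,\qquad\|R_i\|_{L^2(Q_5)}\le C\eta+o(1).$$

Consider any sequence of functions $G$ with these properties, for which $r\to0$ and $R_i\to0$ in $L^2$. The nonnegative distributions $\partial_iG+Cr-\operatorname{div}R_i$ are locally bounded measures. So $\nabla G$ is precompact in $W^{-1,p}_{\rm loc}$ for $1<p<n/(n-1)$. By Nečas' inequality, $G$ is precompact in $L^1_{\rm loc}$.

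Every limit is nondecreasing in each variable. It is therefore at least $c_0/(2m|Q_2|)$ almost everywhere on $Q^+$. It follows that, for $\eta$ and $r$ small and then $a$ small, $G\ge c_0/(4m|Q_2|)$ on $99\%$ of $Q^+$. ∎

We now fix $\eta$ and $r$ as in Lemma 3.3, with $r$ so small that $|\tau-\tau_0|\le1$ on $Q_6$.

**Lemma 3.4.** *For every $\Gamma>0$ there are $K_0$ and $M_0$, depending also on $c_1$, such that the following holds. If $M\ge M_0$, then for some $K\in[e,K_0]$,*

$$\mathsf m(K):=\sum_i\int_{Q_6}\min(\rho_i,M/K)\ge\frac\Gamma{\log K}.$$

**Proof.** Otherwise there is a sequence of solutions with $M\to\infty$ and $\limsup\mathsf m(K)\le\Gamma/\log K$ for every $K\geq e$. Put $T_{jl}(K)=\int_{Q_1}\rho_j\mathbf 1_{\{\rho_l<M/K\}}$.

Clearly $T_{jj}(K)\le\mathsf m(K)$. Use (3.3) with $\Phi(t)=t\Lambda/(t+\Lambda)$ and $\Lambda=M/K$. This gives $T_{ji}(K)\le C\mathsf m(K)$ whenever $j\to i$. Moreover, $\rho_j\le K\rho_i$ wherever $\rho_i\ge M/K$, so

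$$T_{jl}(K')\le T_{ji}(K)+K\,T_{il}(K').$$

By induction along chains of arrows, $\lim_{K\to\infty}\limsup T_{jl}(K)=0$ for all $j,l$.

So, for a fixed large $K$, at least half of the mass $c_1$ lies in the set $E=Q_1\cap\{\min_i\rho_i\ge M/K\}$. By Lemma 3.2 and (3.3) with $\Phi(t)=t$,

$$c_1/2\le mM|E|\le CM(K/M)^\ell.$$

The right-hand side tends to zero, a contradiction. ∎

**Lemma 3.5.** *There are $\delta,T,c_1>0$ with the following property. Let $\rho$ solve the adjoint system of an admissible $w$ on $[0,T]$, with $|\rho(0)|=1$ and $s$ small in terms of $\|\rho(0)\|$. Then (3.4) holds for some $\tau_0\in[2,T-2]$, with $M=e^{C_1T}\|\rho(0)\|$.*

**Proof.** As $\delta\to0$ and $T\to\infty$, with $s$ small enough, the occupation measures converge to the unique Mather measure $\mu$. This measure charges every ball around $y$. So, for fixed small $\delta$ and large $T$, the occupation measures give a uniformly positive mass to a small such ball. Select $\tau_0$ by averaging. ∎

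### 3.2. A contraction estimate

For $\alpha,\epsilon_0>0$ to be chosen, set $\mathcal N(\rho)=|\rho|^{1-\alpha}\|\rho\|^\alpha$ and

$$[f]=\min_{k\in\mathbb R}\ \sup_{\rho\ge0}\frac{|\langle f-k\mathbb 1,\rho\rangle|}{|\rho|+\epsilon_0\mathcal N(\rho)}=\sup_{|\rho|=|\rho'|=1}\frac{\langle f,\rho-\rho'\rangle}{2+\epsilon_0\mathcal N(\rho)+\epsilon_0\mathcal N(\rho')}.$$

By approximation, positive Lipschitz densities suffice in the last supremum. By Hölder's inequality, $[f]\le C\|f\|_{L^{1/\alpha}}$.

**Proposition 3.6.** *There are $\alpha,\epsilon_0,T^*>0$ and $\theta<1$ with the following property. Let $w$ and a critical solution $u'$ be admissible for the same potential on $[t_1-T^*,t_1]$. Then $f=w-u'$ satisfies*

$$[f(t_1)]\le\theta\sup_{1\le\tau\le T^*}[f(t_1-\tau)].$$

**Proof.** Take two densities of mass one. Evolve $\rho$ by the adjoint system of $u'$, and $\rho'$ by that of $w$. By (2.4),

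$$\langle f(t_1),\rho(0)-\rho'(0)\rangle\le\langle f(t_1-\tau),\rho(\tau)-\rho'(\tau)\rangle+O(s).\tag{3.6}$$

In each of two cases we choose $\tau$ so that the right-hand side is small, and then let $s\to0$. Put $\Gamma=2C_1T+3$. Take $K_0$ and $M_0$ from Lemma 3.4, applied with a large fixed multiple of $\Gamma$.

*Case 1: the larger of $\|\rho(0)\|$ and $\|\rho'(0)\|$ is at least $M_0$.* Say it is $\|\rho(0)\|$; the other possibility is symmetric. By Lemmas 3.4 and 3.5 and Fubini's theorem, there are $\tau\in[1,T]$ and $K\in[e,K_0]$ such that

$$\rho(\tau)=\rho^{(1)}+\rho^{(2)},\qquad\rho^{(1)},\rho^{(2)}\ge0,\qquad|\rho^{(1)}|=b:=\Gamma/\log K,\qquad\|\rho^{(1)}\|\le M/K.$$

Then

$$\mathcal N(\rho^{(1)})+\mathcal N(\rho^{(2)})\le M^\alpha\big[b^{1-\alpha}K^{-\alpha}+(1-b)^{1-\alpha}\big]\le M^\alpha\big[1-\alpha(\Gamma-\log2)+O(\alpha^2)\big].$$

Fix $\alpha$ so small that this is at most $(1-\alpha(C_1T+2))\mathcal N(\rho(0))$, and that $\mathcal N(\rho'(\tau))\le(1+\alpha(C_1T+1))\mathcal N(\rho'(0))$. The sum of the three values of $\mathcal N$ is then at most

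$$(1-\alpha/2)\big(\mathcal N(\rho(0))+\mathcal N(\rho'(0))\big).$$

Since $\mathcal N\ge m^{-\alpha}$ on densities of mass one, (3.6) gives a strict contraction for any fixed $\epsilon_0>0$.

*Case 2: both norms are at most $M_0$.* We claim that $|\rho(\tau)\wedge\rho'(\tau)|\ge c_3$ for some $\tau\in[1,T^*]$, with uniform constants $c_3$ and $T^*$.

Write $Q^+(\tau_0)$ for the copy of $Q^+$ attached to $\tau_0$. Fix $h>0$ such that time shifts of size at most $h$ preserve $90\%$ of $Q^+$. The adjoint system of $u'$ is autonomous; denote its semigroup by $P_\tau$.

By Lemmas 3.3 and 3.5, for any density $\sigma$ there is $\tau\le T$ such that $P_\tau\sigma\wedge P_{\tau+h}\sigma$ has mass at least a fixed fraction of $|\sigma|$. The fraction depends only on a bound for $\|\sigma\|/|\sigma|$. Iterate this $J$ times, where $Jh\ge T$. We obtain a density $\sigma_J$, with controlled mass and norm, and a time $\tau_J\le JT$ such that

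$$\sigma_J\le\rho(\tau_J+jh)\qquad\text{for }0\le j\le J.$$

Apply the two lemmas once more to $\sigma_J$. We find $\tau_*\le(J+1)T$ such that $\rho_1$ is bounded below on $99\%$ of each cube $Q^+(\tau_*+jh)$, $0\le j\le J$.

Now apply them to $\rho'$ on $[\tau_*,\tau_*+T]$. Then $\rho_1'$ is bounded below on $99\%$ of some $Q^+(\tau_0)$, and $\tau_0$ is within $h$ of one of the times $\tau_*+jh$. The claim follows from Fubini's theorem.

Cancel the common part $\rho(\tau)\wedge\rho'(\tau)$ in (3.6). Up to $O(s)$, the right-hand side is at most

$$[f(t_1-\tau)]\,\big(2-2c_3+2\epsilon_0(e^{C_1T^*}M_0)^\alpha\big).$$

Choose $\epsilon_0$ so that the last factor is at most $2-c_3$. ∎

**Proof of Theorem 3.1.** Assertion (1) follows by applying Proposition 3.6 to two critical solutions.

Let $w$ be admissible for $t\ge0$. By (2.4), $[f(t)]\le C[f(0)]$ for $t\le T^*$. Proposition 3.6 then gives, for some $\gamma'>0$,

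$$[f(t)]\le Ce^{-\gamma't}[f(0)].\tag{3.7}$$

Test against densities concentrated on balls of radius $\varrho$. Since $f$ is Lipschitz, its oscillation over all points and indices is at most $C\varrho+C[f]\varrho^{-N\alpha}$. So this oscillation decays exponentially. By comparison, $\max f(t)$ is nonincreasing and $\min f(t)$ is nondecreasing. This proves (2) for admissible solutions.

An arbitrary Lipschitz solution converges to $u'+k\mathbb 1$ by Proposition 2.4. By semiconcavity, its Lipschitz constant in $x$ is eventually at most that of $u'$ plus one. By Lemma 1.1, $w-k\mathbb 1$ is eventually admissible, provided $C_0$ was chosen large enough. This proves (2).

For (3), let $\varphi$ be smooth and $w(0)=u'+\varepsilon\varphi$. For small $\varepsilon>0$ this solution is admissible, and $f(t)\to k\mathbb 1$ for some $k$. For any Mather measure $\mu'$ of $V'$, Proposition 2.4 gives $k\le\varepsilon\langle\varphi,\mu'\rangle$.

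Let $\bar\rho$ be the constant density of mass one. Inequality (2.4), for the adjoint system of $w$, gives

$$\langle f(t+1),\bar\rho\rangle\ge\langle f(t),\bar\rho\rangle-C[f(t)].$$

Summing and using (3.7), we get $k\ge-C\varepsilon\|\varphi\|_{L^{1/\alpha}}$. Applying this to $\pm\varphi$ yields $|\langle\varphi,\mu'\rangle|\le C\|\varphi\|_{L^{1/\alpha}}$. So $\mu'$ has a density in $L^{1/(1-\alpha)}$.

Finally, $\mu'$ is close to $\mu$, so it has regular points near $y$. These have rank $N+1$, and (4) follows from Lemma 2.5. ∎

## 4. Perturbation of the potential

We write $C^k$ for $C^k(\mathbb T^N;\mathbb R^m)$. When the Mather measure is unique, we denote its support by $\mathcal M$. The uniqueness argument in the next proof is Mañé's [Ma].

**Proposition 4.1.** *Let $N\ge1$, $m\ge2$ and $2\le k\le\infty$. There is a residual set $\mathcal R\subset C^k$ such that, for $V\in\mathcal R$:*

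1. *the Mather measure is unique, and $\mathcal A=\mathcal M$;*
2. *for each $i$, the regular points with $v_i\ne0$ are dense in $\mathcal M$;*
3. *some regular point has rank at least $2$.*

**Proof.** Fix $W$ and $j\ge1$. Consider the potentials having two Mather measures whose integrals of $W$ differ by at least $1/j$. This set is closed. It has empty interior, because $\varepsilon\mapsto c(V+\varepsilon W)$ is convex. Taking $W$ in a countable dense set gives uniqueness on a residual set.

For each rational ball $U$, choose a smooth $\chi_U\ge0$ that is positive exactly on $U$. Choose also a smooth $\varphi_U$, supported in $U$, whose gradient does not vanish on the concentric ball of half the radius. Let $W$ range over the countably many potentials $\chi_U\mathbb 1$ and $B(\varphi_U\mathbf e_i)$, where $(\mathbf e_i)$ is the standard basis of $\mathbb R^m$. The set

$$F_W=\{V:\langle W,\mu\rangle=0\text{ for some Mather measure }\mu\text{ of }V\}$$

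is closed. Remove the boundaries of all these sets, and call the remaining residual set $\mathcal R$.

Let $V\in\mathcal R$, and suppose $\langle W,\mu\rangle=0$. Then $V$ is interior to $F_W$. So the convex function $c(V+\varepsilon W)$ has zero as a subgradient at every small $\varepsilon$, and is constant for small $\varepsilon$. Hence $\mu$ is also a Mather measure for $V+\varepsilon W$, and $DW=0$ on $\mathcal M$ by Lemma 2.2.

(1) If $U$ misses $\mathcal M$, take $W=\chi_U\mathbb 1$. A critical solution for $V-\varepsilon W$ is a critical subsolution for $V$ that is strict in $U$. So $U$ misses $\mathcal A$.

(2) For $W=B(\varphi_U\mathbf e_i)$, closedness gives $\langle W,\mu\rangle=\int v\cdot D\varphi_U\,d\mu_i$. If the half ball meets $\mathcal M$, then $DW_i=b_{ii}D\varphi_U$ does not vanish on $\mathcal M$. So this integral is nonzero, and $v_i$ does not vanish identically in $U$.

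(3) Suppose that all velocities coincide at every regular point, and put $\bar\mu=\sum_j\mu_j$. Then $(\pi_i\bar\mu)_i$ is closed. It has zero energy, as one sees by letting $s\to0$ in (2.1). By uniqueness, $\mu_i=\pi_i\bar\mu$. But then $\langle B\varphi,\mu\rangle=0$ for all $\varphi$, contradicting the proof of (2). ∎

The main step is the following.

**Proposition 4.2.** *Let $k=2$ and $V\in\mathcal R$, and let $U$ be an open set meeting $\mathcal M$. Let $d$ be the largest rank of a regular point in $U$. If $d<\min(m,N+1)$, then there are potentials $V'\in\mathcal R$, arbitrarily $C^2$-close to $V$, that have a regular point of rank at least $d+1$ in $U$.*

**Proof.** Let $u$ and $\mu$ correspond to $V$, and write $Y_i=(1,v_i)$. Since $d<m$, we may relabel so that $Y_2,\dots,Y_{d+1}$ are independent at a regular point $y\in U$. By maximality of $d$, the vector $Y_1$ lies in their span at all nearby regular points. By Proposition 4.1(2), we may move $y$ slightly so that $v_1(y)\ne0$.

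Since $d\le N$, we can choose $\xi\in\mathbb R^N$ such that

$$\xi\cdot v_1(y)\ne0,\qquad\big(0,D_p^2H_1(y,Du_1(y))\,\xi\big)\notin\operatorname{span}\{Y_2(y),\dots,Y_{d+1}(y)\}.\tag{4.1}$$

Let $\chi\ge0$ be a cutoff with $\chi(y)=1$, supported in a ball in $U$. Take the ball so small that (4.1) holds uniformly for the nearby points and gradients used below. Let $h$ be smooth and supported in $\operatorname{supp}\chi\times\mathbb R^N$, with

$$h(x,p)=\frac{\chi(x)}{\xi\cdot\mathsf v_1(x,p)}\qquad\text{for }p\text{ near }Du_1(y).$$

For such $p$ we have $\chi\,D_ph\cdot\xi=h^2\,\xi\cdot D_p^2H_1\xi$. Set

$$\Lambda=\tfrac12\int\big(h^2\,\xi\cdot D_p^2H_1\xi\big)(x,Du_1)\,d\mu_1>0.$$

*Step 1: the perturbation.* Fix small $\delta,\eta>0$. All $o(\cdot)$ terms refer to $\varepsilon\to0$. Put

$$\lambda=\varepsilon^{-2/5},\qquad\theta=\varepsilon^{2/3},\qquad r=\eta\varepsilon,\qquad\phi=\lambda\,\xi\cdot x,$$

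where $\phi$ is defined in a chart around $y$. For $\mathbf p=(p_1,\dots,p_m)$, with $h$, $\mathsf v_1$ and $H_1$ evaluated at $(x,p_1)$, define

$$\Theta_j(x,\mathbf p)=\delta_{j1}\Big[\mathsf v_1\cdot D_xh+D_ph\cdot\big(D_xH_1-DV_1+(B\mathbf p)_1\big)\Big]-b_{j1}h.$$

The function $\Theta_j$ is Lipschitz. It depends on $p_l$ only if $l=j$ or $j\to l$. Let

$$W_j=\delta_{j1}\chi\cos\phi+\lambda^{-1}\sin\phi\ \big(\Theta_j(\cdot,Du)\big)^\theta.$$

Then

$$\|\varepsilon W\|_{C^2}\le C\varepsilon\big(\lambda^2+\lambda^{-1}\theta^{-2}\big)\to0,\qquad DW_1=-\lambda\chi\sin\phi\ \xi+o(\lambda).$$

Choose a smooth $\Pi_0$ with values in $[0,1]$, equal to $0$ on $\mathcal M$ and to $1$ where $\operatorname{dist}(\cdot,\mathcal M)\ge r$, such that $|D^j\Pi_0|\le Cr^{-j}$ for $j=1,2$. Put $\Pi=\delta r^2\Pi_0\mathbb 1$. Finally, let

$$V'=V+P,\qquad P=\varepsilon W+\Pi+Z,$$

where $\|Z\|_{C^2}\le\varepsilon^3$ and $Z$ is chosen so that $V'\in\mathcal R$. Then $\|P\|_{C^2}\le C\delta+o(1)$ and $\|P\|_\infty\to0$.

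Let $u'$ and $\mu'$ correspond to $V'$. By uniqueness for $V$, we have $\mu'\rightharpoonup\mu$, and $u'\to u$ after normalization. Set

$$\mathcal E=\mathcal E_V(\mu')+\mathcal E_{V'}(\mu)=\langle P,\mu-\mu'\rangle.\tag{4.2}$$

In particular $\mathcal E\to0$. In what follows, $\nu\in\{\mu,\mu'\}$, $w\in\{u,u'\}$ and $\varepsilon^{11/10}\le s\le\varepsilon$. Estimate (2.2) and Lemmas 2.2 and 2.3 apply to all four pairs $(\nu,w)$, with energy at most $\mathcal E$.

*Step 2: averaging.* We claim that

$$\int\big(h^2\,\xi\cdot D_p^2H_1\xi\big)(x,Dw_1^s)\cos^2\phi\ d\nu_1\to\Lambda,\tag{4.3}$$

and likewise with $\sin^2\phi$.

By (2.2), we may replace $Dw_1^s$ by the momentum corresponding to $v$. The first factor then becomes a continuous function $\Phi(x,v)$, and $\int\Phi\,d\nu_1\to2\Lambda$.

The measure $\mu_1$ lies on a graph, on which $\xi\cdot v$ is bounded away from zero over $\operatorname{supp}\chi$. So $\Phi$ can be approximated in $L^1(\mu_1)$ by functions $\varphi(x)\,\xi\cdot v$, with $\varphi$ smooth and supported in the chart. By weak convergence, the same approximations work for $\mu_1'$.

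Testing closedness with $\lambda^{-1}\varphi\sin2\phi$ gives $\int\varphi\,\xi\cdot v\cos2\phi\,d\nu_1=O(1/\lambda)$. This proves (4.3).

*Step 3: comparison of gradients.* Let $\Delta_l(x)$ be the diameter of the union of the sets $D^+u_l(z)$ and $D^+u_l'(z)$ over $|z-x|\le4\theta$. Put $F=|Du_l^s-D(u_l')^s|^2$. Then

$$\Delta_l\le2\omega^{8\theta}[u_l]+2\omega^{8\theta}[u_l']+\inf_{B_{3\theta}(x)}\sqrt F,\qquad\int F\,d\nu_l\le C(\varepsilon^2+\mathcal E),$$

where the second bound follows from (2.2).

Suppose $j\to l$ or $j=l$. Testing closedness with a cutoff in the $l$-th component gives $\nu_j(B_\theta(z))\le C\theta^{-1}\nu_l(B_{2\theta}(z))$. By a covering argument,

$$\int\inf_{B_{3\theta}(x)}F\ d\nu_j\le C\theta^{-1}\int F\,d\nu_l.$$

Lemma 2.3 with $a=19/20$ now yields

$$\frac1\lambda\int(\theta+\Delta_l)\,d\nu_j\le\frac C\lambda\Big[\theta^a\Big(1+\frac{\mathcal E}{\theta^2}\Big)+\Big(\frac{\varepsilon^2+\mathcal E}\theta\Big)^{1/2}\Big]=o\Big(\varepsilon+\frac{\mathcal E}\varepsilon\Big).\tag{4.4}$$

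Indeed, $\theta^a/\lambda=\varepsilon^{31/30}$ and $\theta^{-1/2}/\lambda=\varepsilon^{1/15}$.

*Step 4: four identities.* Put

$$\sigma=h(x,Dw_1^s)\cos\phi\ \xi,\qquad q=v-\mathsf v_1(x,Dw_1^s),\qquad X(\nu,w)=\int q\cdot\sigma\,d\nu_1.$$

Apply Lemma 2.2 with $S=\lambda^{-1}h\sin\phi$. Its error term is $O(\lambda^{-1}(s+\mathcal E/s))=o(\varepsilon+\mathcal E/\varepsilon)$. We have

$$v\cdot D_xS=\chi\cos\phi+q\cdot\sigma+\lambda^{-1}\sin\phi\ \mathsf v_1\cdot D_xh+O(|q|/\lambda).$$

The terms carrying the factor $\lambda^{-1}\sin\phi$ add up to $\lambda^{-1}\sum_j\int\sin\phi\ \Theta_j(x,Dw^s)\,d\nu_j$. By (4.4), we may replace $\Theta_j(x,Dw^s)$ with $(\Theta_j(\cdot,Du))^\theta$.

When $w=u'$ there is one additional term. By (4.3), it equals

$$-\int D_pS\cdot DP_1\,d\nu_1=\varepsilon\int\chi\,D_ph\cdot\xi\,\sin^2\phi\,d\nu_1+o(\varepsilon)=\varepsilon\Lambda+o(\varepsilon).$$

We conclude that

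$$X(\nu,w)+\langle W,\nu\rangle+\varepsilon\Lambda\,\mathbf 1_{\{w=u'\}}=o(\varepsilon+\mathcal E/\varepsilon).\tag{4.5}$$

The pairs $(\mu,u)$ and $(\mu',u')$ have zero energy, so $X=O(s)$ for them. Take $s=\varepsilon^{11/10}$. Then (4.5) gives $\langle W,\mu\rangle=0$ and $\langle W,\mu'\rangle=-\varepsilon\Lambda$, up to errors $o(\varepsilon+\mathcal E/\varepsilon)$.

Insert this in (4.2). Since $\langle\Pi,\mu\rangle=0$ and $\Pi\ge0$, we first get $\mathcal E=O(\varepsilon^2)$, and then

$$\mathcal E_V(\mu')+\mathcal E_{V'}(\mu)+\langle\Pi,\mu'\rangle=\Lambda\varepsilon^2+o(\varepsilon^2).\tag{4.6}$$

The two remaining cases of (4.5) read

$$X(\mu',u)=\varepsilon\Lambda+o(\varepsilon),\qquad X(\mu,u')=-\varepsilon\Lambda+o(\varepsilon).\tag{4.7}$$

*Step 5: the energy is exhausted.* At $p=Dw_1^s$,

$$g_1(x,v,p\mp\varepsilon\sigma)=g_1(x,v,p)\mp\varepsilon\,q\cdot\sigma+\tfrac{\varepsilon^2}2\,\sigma\cdot D_p^2H_1\sigma+O(\varepsilon^3).$$

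Use the lower sign for $(\mu,u')$, with $s=\varepsilon^{11/10}$. By (2.1), (4.3) and (4.7),

$$\mathcal E_{V'}(\mu)\ge\tfrac12\Lambda\varepsilon^2-o(\varepsilon^2).$$

Use the upper sign for $(\mu',u)$. In the same way, $\mathcal E_V(\mu')$ is at least $\frac12\Lambda\varepsilon^2-Cs^2-o(\varepsilon^2)$ plus the integral in (4.8) below. Comparing with (4.6), we obtain

$$\sum_i\int\Big[g_i(x,v,Du_i^s-\delta_{i1}\varepsilon\sigma)+\frac{\omega^s[u_i]^2}C\Big]d\mu_i'+\langle\Pi,\mu'\rangle\le Cs^2+o(\varepsilon^2),\tag{4.8}$$

with $C$ independent of $\eta$.

Taking $s=\varepsilon^{11/10}$ shows that $\mu_1'\{\operatorname{dist}(\cdot,\mathcal M)\ge r\}\to0$. Now take $s=r=\eta\varepsilon$. Outside a set of $\mu_i'$-measure $C\eta+o(1)$, the velocities $v_i'$ of $V'$ satisfy

$$\big|v_i'-\mathsf v_i(\cdot,Du_i^s-\delta_{i1}\varepsilon\sigma)\big|+\omega^s[u_i]\le\sqrt\eta\,\varepsilon.\tag{4.9}$$

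By (4.3), $|\sigma|\ge c_4$ on a set of $\mu_1'$-measure at least $c_4$, where $c_4>0$ does not depend on $\eta$. Take $\eta$ small and then $\varepsilon$ small. By Proposition 2.1, there is a regular point $x'$ of $V'$ such that $|\sigma(x')|\ge c_4$, $\operatorname{dist}(x',\mathcal M)<r$, and (4.9) holds at $x'$ for every $i$.

Choose a regular point $x$ of $V$ with $|x-x'|<r$. By (4.9) and the definition of $\omega^s$,

$$v_i'(x')=v_i(x)+\delta_{i1}\,\varepsilon\,D_p^2H_1\,\sigma(x')+O(\sqrt\eta\,\varepsilon).$$

Write $Y_i'=(1,v_i'(x'))$. Since $Y_1\wedge\dots\wedge Y_{d+1}=0$ at $x$,

$$Y_1'\wedge\dots\wedge Y_{d+1}'=\varepsilon\,\big(0,D_p^2H_1\sigma(x')\big)\wedge Y_2(x)\wedge\dots\wedge Y_{d+1}(x)+O(\sqrt\eta\,\varepsilon).$$

The vector $\sigma(x')$ is a multiple of $\xi$, of length at least $c_4$. By (4.1), the right-hand side is nonzero when $\eta$ is small. So $x'$ has rank at least $d+1$. Since $\delta$ is arbitrary, the proof is complete. ∎

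## 5. The generic Aubry set

**Theorem 5.1.** *Fix the Hamiltonians $H_1,\dots,H_m$ and the matrix $B$. Assume that either $m>N$ and $k=2$, or $N=1$, $m\ge2$ and $2\le k\le\infty$.*

*There is an open and dense set $\mathcal O\subset C^k(\mathbb T^N;\mathbb R^m)$ such that, for every $V\in\mathcal O$:*

1. *the critical solution $u$ is unique modulo $\mathbb R\mathbb 1$;*
2. *there is $\gamma>0$ such that, for every Lipschitz solution $w$ of (2), the function $w(t)+c(V)t\mathbb 1$ converges uniformly to an element of $u+\mathbb R\mathbb 1$, with error $O(e^{-\gamma t})$;*
3. *every Mather measure has a density in $L^{1+\kappa}$, for some $\kappa>0$;*
4. *the Aubry set has nonempty interior.*

*For $V$ in a residual subset of $\mathcal O$, the Mather measure $\mu$ is unique, and*

$$\mathcal A=\operatorname{supp}\mu_1=\dots=\operatorname{supp}\mu_m=\overline{\operatorname{int}\mathcal A}.$$

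**Proof.** Suppose first that $N=1$. Every $V\in\mathcal R$ is nondegenerate by Proposition 4.1(3), so Theorem 3.1 provides $\mathcal O$. The last assertion follows from Proposition 4.1(1)–(2) and Lemma 2.5.

Suppose now that $m>N$ and $k=2$. Applying Proposition 4.2 at most $N$ times shows that nondegenerate potentials are dense. Theorem 3.1 again provides $\mathcal O$.

For a rational ball $U$, let $F_U$ be the closed set of potentials having a Mather measure that vanishes on $U$. Let $\mathcal O_U$ be the interior of the set of potentials all of whose Mather measures have a regular point of rank $N+1$ in $U$.

If $V\in\mathcal R$ has such a point, then $V\in\mathcal O_U$, by the argument used for Theorem 3.1(4). By Proposition 4.2, $\mathcal O_U$ is therefore dense in the complement of $F_U$. So $\mathcal O_U\cup\operatorname{int}F_U$ is open and dense.

Let $V\in\mathcal R\cap\mathcal O$ belong to all these sets. Then regular points of rank $N+1$ are dense in $\mathcal M$. We conclude by Lemma 2.5 and Proposition 4.1(1). ∎

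## 6. Examples

### 6.1. The Eikonal model

Let $H_i=\frac12|p|^2$. If the $V_i$ have a common minimum point, then $\mathcal A$ is the set of such points [DZ, Section 6], and it is often a singleton. Theorem 5.1 gives the generic answer to [DZ, Remark 6.1] for this model when $m>N$: the Aubry set is the closure of an open set. An arbitrarily $C^2$-small change of the potentials produces this behaviour.

### 6.2. Equal Hamiltonians

If all the $H_i$ are equal and all the $V_i$ are equal, then scalar solutions, multiplied by $\mathbb 1$, solve the system. If the scalar Aubry set is a hyperbolic periodic orbit, some of these solutions converge exactly at the rate $1/t$ [CZ]. So assertion (2) of Theorem 5.1 cannot hold for every potential.

### 6.3. An explicit nondegenerate system

Let $H_i=\frac12|p|^2-P_i\cdot p$, where the vectors $P_i$ affinely span $\mathbb R^N$, and let $V=0$. Then $u=0$ and $v_i=P_i$. For $\zeta\in\mathbb Z^N\setminus\{0\}$, the matrix $B+2\pi\sqrt{-1}\operatorname{diag}(\zeta\cdot P_i)$ is irreducible and diagonally dominant, strictly so in at least one row. It is therefore invertible. Taking Fourier coefficients shows that $(\pi_i\,dx)_i$ is the only Mather measure. So $\mathcal A=\mathbb T^N$, and Theorem 3.1 applies to every $C^2$-small potential.

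## Appendix

We prove Lemma 3.2 by the heat flow method of Bennett, Carbery and Tao [BCT]. For closely related estimates on vector fields with controlled divergence, see [DR, DP, DGPR].

**Proof of Lemma 3.2.** Fix $a$ with $1/n<a<1/(n-1)$, and set $\ell=na$. We may assume that no $\sigma_i$ vanishes identically. Let $\Sigma$ be the sum on the right-hand side of the statement. With $d_i=\operatorname{div}(Y_i\sigma_i)$, put

$$h_i=\int_{-\infty}^{x_i}(d_i)_-\,dx_i+\int_{x_i}^{\infty}(d_i)_+\,dx_i.$$

The field $Y_i\sigma_i+h_ie_i$ is bounded and divergence free. Evolve it by the heat equation, and write the result as $\varrho_i(e_i+z_i)$, with $z_i\perp e_i$. Then $\varrho_i>0$ and $|z_i|\le2\eta_0$ for $t>0$, and $\varrho_i\ge\sigma_i/2$ at time $0$.

Set $\xi_i=\nabla\log\varrho_i$, $\Pi=\prod_i\varrho_i^a$ and $\Psi=1-A\sum_i|z_i|^2$. Direct computation gives

$$(\partial_t-\Delta)\Pi=\Pi\,Q,\qquad Q=a\sum_i|\xi_i|^2-a^2\Big|\sum_i\xi_i\Big|^2,\qquad(\partial_t-\Delta)z_i=2(\xi_i\cdot\nabla)z_i.$$

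In the $k$-th coordinate of $\sum_i\xi_i$, separate the term $\xi_{kk}$ from the other $n-1$ terms. Since $a(n-1)<1$, we get $Q\ge c'|\xi|^2-C\sum_i\xi_{ii}^2$ for some $c'>0$. The divergence condition reads

$$\xi_{ii}+\xi_i\cdot z_i+\operatorname{div}z_i=0.$$

Hence, provided $\Psi\ge1/2$,

$$\frac{(\partial_t-\Delta)(\Pi\Psi)}\Pi\ge\frac{c'}2|\xi|^2-C\big(\eta_0^2|\xi|^2+|\nabla z|^2\big)+2A|\nabla z|^2-CA\eta_0|\xi||\nabla z|.$$

Choose $A$ large and then $\eta_0$ small, so that $\Psi\ge1/2$ and the right-hand side is nonnegative. Then $\Pi\Psi$ is a bounded nonnegative supersolution of the heat equation. It follows that $\int\Pi(t)\le2\int\Pi(1)$ for $0<t<1$.

The function $h_i$ is supported in a tube of direction $e_i$, and its integral over each cross-section is at most $\Sigma$. Therefore

$$\varrho_i(1,x)\le C\,\Sigma\,\exp\Big(-\frac1C\sum_{k\ne i}x_k^2\Big).$$

Thus $\int\Pi(1)\le C\Sigma^\ell$. Letting $t\to0$ and using Fatou's lemma concludes the proof. ∎
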